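\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Ch}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim #1.} }
\newcommand{\case}[1]{\medskip\noindent\emph{Case #1.} }
\newcommand{\bcpf}{\medskip\noindent\emph{Proof of Claim.} }
\newcommand{\ecpf}{\hfill$\diamond$\medskip}

\title{On Saturated Families for Unions of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite poset $P$, let $\sat(n,P)$ be the smallest size of a maximal family of subsets of $[n]$ with no induced copy of $P$. We show that $\sat(n,P)$ is bounded whenever $P$ is a disjoint union of chains which is neither an antichain nor a pair of chains of equal length. This proves the conjecture of Ji, Patk\'os and Yue that unions of chains of unequal lengths have bounded saturation number. It also settles the case of $t$ two-element chains, where Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os expected boundedness exactly for odd $t$: in fact the function is bounded for every $t\ne2$. The proofs rest on the row duplication argument of Dudek, Pikhurko and Thomason.
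\end{abstract}

\section{Introduction}

We begin by fixing terminology. Families of sets are ordered by inclusion. A family \emph{contains} a poset $P$ if it has a subfamily isomorphic to $P$, and is \emph{$P$-free} otherwise. Thus all copies are induced. A maximal $P$-free family of subsets of $[n]=\{1,\dots,n\}$ is \emph{$P$-saturated}, and $\sat(n,P)$ is the least size of such a family.

The \emph{length} of a chain is its number of elements, and $C_\ell$ is the chain of length $\ell$. Two chains are \emph{unrelated} if no member of one is comparable with a member of the other. Equivalently, the least member of neither chain lies inside the greatest member of the other. A \emph{union of chains} is a poset made up of pairwise unrelated chains, and $tC_\ell$ is the union of $t$ chains of length $\ell$.

The study of $\sat(n,P)$ for general $P$ was begun by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan~\cite{ferrara}. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os~\cite{klmpp} proved that it is either bounded or at least $\log_2n$. Freschi, Piga, Sharifzadeh and Treglown~\cite{fpst} raised the second alternative to order $\sqrt n$. No criterion is known that says which alternative holds for a given poset; see~\cite{cfls,ij} for recent work.

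Even for unions of chains the picture has been unclear. The function is bounded for a single chain~\cite{gerbner} and linear for an antichain with at least two elements~\cite{ferrara}. In~\cite{klmpp} it is shown to be linear for $2C_2$ but bounded for $3C_2$, $5C_2$ and $7C_2$, which led the authors to suggest that $\sat(n,tC_2)$ is bounded if and only if $t$ is odd. Ji, Patk\'os and Yue~\cite{jpy} found further bounded cases and conjectured~\cite[Conjecture~1.2]{jpy} that $\sat(n,P)$ is bounded whenever the chains of $P$ do not all have the same length. Both questions are recorded as open by Ciceksiz, Falgas-Ravry, Lato and Sharifzadeh~\cite{cfls}.

Here we answer both. Our starting point is an idea of Dudek, Pikhurko and Thomason~\cite[\S2]{dpt}, who worked with forbidden submatrices. They duplicate a row of a matrix and ask which columns that distinguish the two copies can still be added. If there are none, then the row can be repeated indefinitely at no cost. Also as in~\cite{dpt}, we never describe a saturated object exactly. We build an admissible one which leaves few possible additions and complete it arbitrarily.

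The paper is laid out as follows. In \S\ref{general} we put the duplication argument into the form that we need. In \S\ref{unequal} we prove the conjecture of Ji, Patk\'os and Yue (Theorem~\ref{th:unequal}). In \S\ref{equal} we show that $\sat(n,tC_\ell)$ is bounded for all $t\ge3$ and $\ell\ge2$ (Theorem~\ref{th:equal}). So the suggestion in~\cite{klmpp} is right for every odd $t$ and wrong for every even $t\ge4$. The only unions of chains which we leave undecided are the posets $2C_\ell$ with $\ell\ge3$.

\section{General Results}\label{general}

Let $\Omega$ be a finite set with a distinguished element $\tau$. View a family of subsets of $\Omega$ as the columns of a matrix, and duplicate the row $\tau$. A column which distinguishes the two copies consists of a set $S\subseteq\Omega\setminus\{\tau\}$ together with one copy of $\tau$. We call it the \emph{half-set} $X$ on $S$. It compares with sets $Y\subseteq\Omega$ by the rules
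$$
 Y\subseteq X\iff Y\subseteq S,\qquad X\subseteq Y\iff S\cup\{\tau\}\subseteq Y.
$$
Call $\F\subseteq2^\Omega$ a \emph{seed} for $P$ if $\F$ is $P$-free but $\F\cup\{X\}$ contains $P$ for every half-set $X$.

The next lemma is the duplication step from the proof of~\cite[Theorem~2.1]{dpt}. Versions of it for posets appear in~\cite{klmpp,fpst}, and the same device is used for a single chain in~\cite{gerbner,mns}.

\begin{lemma}\label{lm:seed}
If $P$ has a seed on $\Omega$, then $\sat(n,P)\le2^{|\Omega|}$ for all $n\ge|\Omega|$.
\end{lemma}

\begin{proof}
Replace $\tau$ by a set $T$ of $n-|\Omega|+1$ elements, both in $\Omega$ and in every member of the seed that contains $\tau$. The family remains $P$-free. Extend it in any way to a $P$-saturated family. A set which meets $T$ but does not contain it compares with the original members exactly as a half-set does, so it has not been added. There are only $2^{|\Omega|}$ other sets.
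\end{proof}

We shall repeatedly need a chain through a given half-set $X$ on $S$. A \emph{thread} through $X$ is an ordering of $\Omega$ in which the elements of $S$ come first and $\tau$ comes next. We write $Y_s$ for the set of its first $s$ elements. Since $Y_{|S|}\subseteq X\subseteq Y_{|S|+1}$, any collection of the sets $Y_s$ forms a chain together with $X$. We are free to choose the order within $S$ and the order after $\tau$.

\section{Forbidding Chains of Unequal Lengths}\label{unequal}

\begin{theorem}\label{th:unequal}
If $P$ is a union of chains which do not all have the same length, then $\sat(n,P)=O(1)$.
\end{theorem}

\begin{proof}
Let $P$ have $t$ chains. Let the greatest length be $\ell$, occurring $m$ times, and let the next greatest be $j$, occurring $m'$ times. Call the chains of length less than $j$ \emph{short}.

Take disjoint sets $A=\{a_1,\dots,a_m\}$, $B_1,\dots,B_{m'-1}$ and $\{z\}$, where $|B_i|=\ell-j$. Let $M$ be their union, and call its elements \emph{marked}. Put
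$$
 h=|M|+2,\qquad H=h+\ell-2,
$$
and let $\Omega$ be the disjoint union of $M$, $\{\tau\}$ and a set $W$ of size $(t+1)H$. For $a\in A$ let $\Omega_a=\{a,\tau\}\cup W$, and call $Y$ an \emph{$a$-set} if $a\in Y\subseteq\Omega_a$. For each $i$ fix a chain of $\ell-j$ non-empty subsets of $B_i$, the \emph{stem} of $B_i$. Its greatest member is $B_i$. Let $\F$ consist of
\begin{enumerate}
\item[(i)] all $Y\subseteq\Omega$ with $h\le|Y|\le h+j-2$ (there are none if $j=1$);
\item[(ii)] all $a$-sets $Y$ with $h\le|Y|\le H$, for $a\in A$;
\item[(iii)] the sets $\{a\}$ and $\Omega_a$, which we call the \emph{anchors} of $a$, for $a\in A$;
\item[(iv)] the members of the stems.
\end{enumerate}
By Lemma~\ref{lm:seed} it is enough to show that $\F$ is a seed.

\claim1 $\F$ is $P$-free.

\bcpf
Consider a chain in $\F$ with no anchor. If it meets no stem, then the sizes of its members lie between $h$ and $H$, so its length is at most $\ell-1$. If it meets the stem of $B_i$, then its members outside that stem intersect $B_i$ and so are of type (i). Its length is then at most $(\ell-j)+(j-1)=\ell-1$.

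Hence, in a copy of $P$, each of the $m$ longest chains has an anchor. An anchor of $a$ is comparable with every $a$-set. So these $m$ anchors belong to different elements of $A$, and the other chains of the copy include no $a$-set for any $a\in A$. A chain of length $j$ cannot consist of sets of type (i) alone, so each of the $m'$ chains of length $j$ meets a stem. Two of them meet the same stem, a contradiction.
\ecpf

Now let $X$ be the half-set on $S$. Take a thread through $X$ which begins with the marked elements of $S$ and ends with the marked elements outside $S$. Then
\begin{equation}\label{eq:marked}
 Y_s\cap M=S\cap M\qquad\text{for }h\le s\le H.
\end{equation}
Choose disjoint sets $W_1,\dots,W_t\subseteq W\setminus Y_H$, each of size $H$. Let $D=\{\tau\}$ if $|S|\ge H$, and let $D=\emptyset$ otherwise. For $K\subseteq M$, a \emph{$K$-chain} is a chain of sets $K\cup D\cup W'$ of consecutive sizes $h,h+1,\dots$, none exceeding $H$, where all the sets $W'$ lie in a single $W_r$. These sets $W'$ are non-empty, because $h>|M|+1$. It is understood that different chains use different indices $r$.

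\claim2 Whatever the sets $K$, such chains are unrelated to one another and to the chain formed by $X,Y_h,\dots,Y_H$.

\bcpf
The first statement holds because the $W_r$ are disjoint. Let $Z$ belong to a $K$-chain which uses $W_r$. Then $Z\not\subseteq Y_H$, since $Z$ meets $W_r$. Also $Y_h\not\subseteq Z$, since $Y_h$ has an element of $W\setminus W_r$. If $|S|<H$, then $X\subseteq Y_H$ and $\tau\notin Z$. If $|S|\ge H$, then $Y_h\subseteq X$ and $\tau\in Z$. In both cases $Z$ and $X$ are incomparable.
\ecpf

We use three kinds of extended chain, all of which lie in $\F$.
\begin{itemize}
\item An \emph{upper chain for $a$} is an $\{a\}$-chain of length $\ell-1$ with $\Omega_a$ added on top.
\item A \emph{lower chain for $a$} is an $\{a\}$-chain of length $\ell-1$ with $\{a\}$ added beneath.
\item A \emph{chain for $B_i$} is a $B_i$-chain of length $j-1$ with $B_i$ added beneath.
\end{itemize}
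In each case below we list the chains of a copy of $P$. By Claim~2, only the anchors and the members of stems need to be checked.

\case1 $B_i\subseteq S$ for some $i$. The stem of $B_i$, the sets $Y_h,\dots,Y_{h+j-2}$ and $X$ form a chain of length $\ell$. Take upper chains for $a_2,\dots,a_m$. All remaining chains of $P$ have length at most $\ell-1$, so we can realise them as $\{a_1\}$-chains. The members of the stem are disjoint from all sets in the other chains. For $a\ne a_1$, every member of a chain other than the upper chain for $a$ has a marked element different from $a$, and so is not inside $\Omega_a$.

\case2 $S\cap M$ is a single element of $A$, say $a_1$. By~\eqref{eq:marked}, the sets $Y_h,\dots,Y_H$ are $a_1$-sets. Together with $X$ they form a chain of length $\ell$. Choose the other chains, and check the sets $\Omega_a$, as in Case~1.

\case3 $S\cap M=\emptyset$. The sets $Y_h,\dots,Y_{h+j-2}$ and $X$ form a chain of length $j$. Take a lower chain for every $a\in A$ and a chain for every $B_i$, and realise the short chains as $\{z\}$-chains. Each set $\{a\}$ or $B_i$ is disjoint from all members of the other chains.

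\case4 None of the above holds. Take the same chains as in Case~3, but with upper chains in place of lower ones. Here $S\cap M\not\subseteq\{a\}$ for each $a\in A$. So, by~\eqref{eq:marked}, every member of a chain other than the upper chain for $a$ has a marked element different from $a$, and is not inside $\Omega_a$. Since $B_i\not\subseteq S$, the same equation shows that $B_i$ lies in no member of another chain. Clearly $B_i$ contains no such member either.

\medskip
Thus $\F\cup\{X\}$ always contains $P$, and $\F$ is a seed.
\end{proof}

\section{Forbidding Chains of Equal Length}\label{equal}

The proof above traded a long chain for several shorter ones, which is impossible when all lengths agree. We use arcs of a circle instead, as was done for small odd $t$ in~\cite{klmpp}. There are two further ingredients. Forbidding one right endpoint changes the parity of $t$. Blowing up the points of the circle, and inserting complete layers, changes the length of the chains.

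Throughout this section $t\ge3$. Write
$$
 t-1=2k+\eps\quad\text{with }\eps\in\{0,1\},\qquad N=3k+2\eps.
$$
Then $N\ge3$, and $N\ge5$ if $\eps=1$.

\subsection{Systems of Arcs}

For integers $l\le r\le l+N-1$, the \emph{arc} $[l,r]$ is the image of $\{l,\dots,r\}$ in $\mathbb Z_{N+1}=\{0,1,\dots,N\}$. Its \emph{left end} is the residue of $l$, and its \emph{right end} is the residue of $r$. If $\eps=0$, let $\A$ consist of all arcs. If $\eps=1$, let $\A$ consist of the arcs whose right end is not $1$. In the latter case every member of $\A$ that contains $1$ also contains $2$.

\begin{lemma}\label{lm:count}
$\A$ is $tC_2$-free.
\end{lemma}

\begin{proof}
Two arcs with the same left end, or with the same right end, are comparable. So unrelated chains share no left end and no right end. Counting left and right ends separately, a chain of length $2$ uses at least three ends. Only $2N+2-\eps=3t-1$ ends are available.
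\end{proof}

For $I\in\A$, an \emph{$I$-system} is a collection of $t-1$ chains $B\subset U$ of length $2$ in $\A$ which are unrelated to one another and to $I$. We call the arcs $B$ \emph{lower} and the arcs $U$ \emph{upper}. A \emph{run} of a set $F\subseteq[N]$ is a maximal interval of integers in $F$. Every run is \emph{usable}, except that $\{1\}$ and $\{2\}$ are not usable when $\eps=1$. Usable runs belong to $\A$.

\begin{lemma}\label{lm:systems}
\begin{enumerate}
\item[(a)] If $F\subseteq[N]$ has a usable run, then for some usable run $I$ there is an $I$-system with no lower arc inside $F$.
\item[(b)] There is a $\{0\}$-system. If $\eps=1$, it can be chosen so that $\{2\}$ is not a lower arc.
\item[(c)] If $\eps=1$, there is a $[0,2]$-system in which no arc contains both $0$ and $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=[a,b]\in\A$ have size $u$. Form a left list $a+1,\dots,a+N$ and a right list $b+1,\dots,b+N$. If $\eps=1$, delete from the right list its unique entry that is congruent to $1$.

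Take a word with $k$ letters R and $k+\eps$ letters L, and read it in order.
\begin{itemize}
\item A letter R takes the next left entry $l$ and the next two right entries $r<r'$, and produces $[l,r]\subset[l,r']$.
\item A letter L takes the next two left entries $l,l+1$ and the next right entry $r$, and produces $[l+1,r]\subset[l,r]$.
\end{itemize}
This uses up both lists exactly. Let $d$ be the number of letters R minus the number of letters L read before the current letter. The two intervals produced have \emph{nominal} sizes $u+d$ and $u+d+1$ for an R, and $u+d-1$ and $u+d$ for an L. The true size is one greater than the nominal size if the right entry comes after the deleted entry, and equals it otherwise.

If all true sizes lie between $1$ and $N$, then we have an $I$-system. Indeed, regard $I$ as the first chain, and take $[l,r]$ from one chain and $[l',r']$ from a later one. Then $l<l'\le l+N$ and $r<r'\le r+N$. So no translate of either interval by a multiple of $N+1$ lies inside the other, and the two arcs are incomparable.

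We use the following three words.
\begin{center}
\begin{tabular}{lll}
word & range of $u$ & nominal sizes\\ \hline
$\omega_1=\mathrm R(\mathrm{RL})^{k-1}\mathrm L^{1+\eps}$ & $u\le N-2-\eps$ & from $u-\eps$ to $u+2$\\
$\omega_2=(\mathrm{LR})^k\mathrm L^\eps$ & $2\le u\le N-\eps$ & $u-1$ and $u$\\
$\omega_3=\mathrm L(\mathrm{LR})^k$ & $\eps=1$, $I=[1,N]$ & from $N-2$ to $N$
\end{tabular}
\end{center}
For $\omega_2$ all true sizes lie between $1$ and $N$. The same holds for $\omega_3$: the nominal size $N$ occurs only in its first chain, whose right entry $N+1$ precedes the deleted entry $N+2$. For $\omega_1$ the only danger is that the last lower arc is empty, when $\eps=u=1$. But the last right entry comes after the deleted one unless $I=\{2\}$. So $\omega_1$ gives an $I$-system in the stated range, apart from the case $\eps=1$, $I=\{2\}$.

(a) Let $I=[a,b]$ be a longest usable run, and among these the one with the largest $b$. No run of $F$ has size greater than $u$. An arc inside $F$ lies within one run, and no arc of an $I$-system lies within $I$.

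Suppose first that $u\ge N-1-\eps$. Use $\omega_3$ if $\eps=1$ and $u=N$, and use $\omega_2$ otherwise. There is no run besides $I$ unless $\eps=1$ and $u=N-2$. In that case any other run has size $1$, while the lower arcs have size at least $u-1\ge2$. So no lower arc is inside $F$.

Now suppose that $u\le N-2-\eps$, and use $\omega_1$. The first lower arc contains $b+1$ and the last contains $a-1$; neither residue is in $F$. Every other lower arc has size at least $u+1$, except possibly the last but one when $\eps=1$. That arc has nominal size $u$, and there are three possibilities.
\begin{itemize}
\item If $b\ge4$, then $b-2\ge2$ right entries follow the deleted one, so its true size is $u+1$.
\item If $b=3$, then its right end is $0$, which is not in $F$.
\item If $b=2$, then $I=[1,2]$. By the choice of $I$ all other runs have size $1$, whereas the arc has size $2$.
\end{itemize}
In each case it is not inside $F$.

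(b) Use $\omega_1$ with $a=b=0$. If $\eps=1$, then the deleted entry is the first, so all true sizes exceed the nominal ones. The only lower arc of size $1$ is then the last, namely $\{N\}$.

(c) Use $\omega_2$ with $u=3$. An arc which contains $0$ and $2$ but not $[0,2]$ must be $[2,N+1]$. The only arc of the system with left end $2$ is $[2,3]$.
\end{proof}

\subsection{Chains of Any Length}

\begin{theorem}\label{th:equal}
For all $t\ge3$ and $\ell\ge2$ we have $\sat(n,tC_\ell)=O(1)$.
\end{theorem}

\begin{proof}
Put $h=N+1$ and $H=h+\ell-3$. Let $\Omega$ be the disjoint union of \emph{clusters} $V_0,\dots,V_N$, with $\tau\in V_0$. Every cluster has size $(t+2)(h+\ell)$ and is called \emph{large}, except that for $\eps=1$ we take $V_2=\{w\}$ and $V_3=\{w'\}$. For $\eps=1$ we also fix an element $z\in V_1$. Whenever $z$, $w$ or $w'$ is mentioned, it is understood that $\eps=1$.

For an arc $I$ write $V_I=\bigcup_{c\in I}V_c$. Each $I\in\A$ has one or more \emph{representatives}.
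\begin{itemize}
\item If $I=\{c\}$, they are the singletons $\{v\}$ with $v\in V_c$.
\item If $\eps=1$ and $I=[1,2]$, they are the set $\{z,w\}$ and the singletons $\{v\}$ with $v\in V_1\setminus\{z\}$.
\item Otherwise the only representative is $V_I$.
\end{itemize}
The representatives of $I$ have union $V_I$. A representative is either \emph{small}, of size at most $2$, or \emph{big}, of size greater than $H$. Those of size $2$ are $\{z,w\}$ and $\{w,w'\}$. Write $\pi(Y)$ for the arc represented by $Y$. Then
\begin{equation}\label{eq:span}
 Y\subseteq V_J\iff\pi(Y)\subseteq J\qquad\text{for all }J\in\A.
\end{equation}
A \emph{middle} set is any $Y\subseteq\Omega$ with $h\le|Y|\le H$. Thus middle sets come in $\ell-2$ sizes. Let $\F$ consist of all representatives and all middle sets. We show that $\F$ is a seed for $tC_\ell$.

\claim1 $\F$ is $tC_\ell$-free.

\bcpf
A chain of length $\ell$ includes two representatives $Y\subset Y'$. As $|Y'|\ge2$, there are two possibilities. Either $Y'=V_{\pi(Y')}$ is the only representative of its arc, or $Y'=\{z,w\}$ and $Y=\{w\}$. In both cases $\pi(Y)$ is a proper subset of $\pi(Y')$.

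Take such pairs $Y\subset Y'$ and $Z\subset Z'$ from two unrelated chains, and suppose that $\pi(Y)\subseteq\pi(Z')$. If $Z'=V_{\pi(Z')}$, then $Y\subseteq Z'$, a contradiction. Otherwise $Z=\{w\}$, and $\pi(Y)$ is $\{2\}$ or $[1,2]$. Then $2\in\pi(Y')$ and so $w\in Y'$, which is again a contradiction. Hence a copy of $tC_\ell$ in $\F$ gives a copy of $tC_2$ in $\A$, contrary to Lemma~\ref{lm:count}.
\ecpf

Let $X$ be the half-set on $S$.

\claim2 Let $\Ch$ be a chain of length $\ell$ in $\F\cup\{X\}$. Suppose that, for some $I\in\A$, there is an $I$-system such that
\begin{enumerate}
\item[(1)] $\min\Ch\not\subseteq V_U$ for every upper arc $U$, and
\item[(2)] $V_B\not\subseteq\max\Ch$ for every lower arc $B$.
\end{enumerate}
Then $\F\cup\{X\}$ contains $tC_\ell$.

\bcpf
We turn each chain $B\subset U$ of the system into a chain of length $\ell$ in $\F$. Choose $y\in V_B$ with $\{y\}\not\subseteq\max\Ch$, and a representative $Y$ of $B$ that contains $y$.

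Suppose that $V_U$ is a big representative. Take $Y$, $V_U$ and a chain of $\ell-2$ middle sets. If $Y$ is small, put the middle sets between $Y$ and $V_U$. If $Y$ is big, put them inside $Y$, and let the smallest of them contain $y$ and meet every cluster of $B$.

Otherwise $\eps=1$, the arc $U$ is $[1,2]$ or $[2,3]$, and $Y$ is $\{w\}$ or $\{w'\}$. Take $Y$, the two-element representative of $U$, and $\ell-2$ middle sets above it. Form these by adding elements of $V_1$ which belong to none of the least members of the other chains, including $\Ch$. This is possible because, when $\ell\ge3$, these least members have at most $h$ elements each.

The least member of the chain built from $B\subset U$ contains $y$, so it is not inside $\max\Ch$. By~\eqref{eq:span} and the construction, it lies inside $V_J$, for $J\in\A$, only if $B\subseteq J$. The greatest member of this chain meets the least member of any other chain only within $V_U$. Since the chains of the system are unrelated and (1) holds, our $t$ chains are pairwise unrelated.
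\ecpf

It remains to find $\Ch$ and the system.

\case1 $\eps=1$ and $\emptyset\ne S\subseteq\{z,w\}$. Let $\Ch$ consist of $X$, the set $V_{[0,2]}$, and $\ell-2$ middle sets between them. Use the system of Lemma~\ref{lm:systems}(c). Condition (2) holds because no lower arc is inside $[0,2]$. If $X\subseteq V_U$, then $U$ contains $0$ and one of $1,2$, and hence contains both $0$ and $2$. So (1) holds as well.

\case2 Any other $S$. Let $F=\{c\in[N]:V_c\subseteq S\}$. We first choose an arc $I$, a representative $Y$ of $I$, and an $I$-system with no lower arc inside $F$. We shall have $Y\subseteq S$, except that $Y=\{\tau\}$ when $S=\emptyset$.

If $F$ has a usable run, apply Lemma~\ref{lm:systems}(a) and let $Y$ be any representative of the run $I$ which it provides.

Otherwise $F$ is empty, or $\eps=1$ and $F$ is $\{1\}$ or $\{2\}$. If $S=\emptyset$, put $Y=\{\tau\}$. If $S\ne\emptyset$, then, as we are not in Case~1, $S$ has an element $v\ne z$ in a large cluster, and we put $Y=\{v\}$. Let $I=\pi(Y)$. If $I=\{0\}$, use Lemma~\ref{lm:systems}(b); the only member of $\A$ that could lie inside $F$ is $\{2\}$, with $\eps=1$. If $I\ne\{0\}$, then $I$ is the only usable run of $F\cup I$, and we apply Lemma~\ref{lm:systems}(a) to $F\cup I$.

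Now take a thread through $X$ which begins with $Y$ and ends with those of $w,w'$ that are not in $S$. If $Y$ is big, arrange also that $Y_h$ meets every cluster of $I$. Let $\Ch$ consist of $X$, $Y$ and $Y_h,\dots,Y_H$. This is a chain of length $\ell$.

The least member of $\Ch$ is $Y$, or $Y_h$ (only if $Y$ is big), or $X$ (only if $S=\emptyset$). In each case it lies in $V_U$ only if $I\subseteq U$. This gives (1).

For (2), suppose that $V_B\subseteq\max\Ch$ for a lower arc $B$. If $\max\Ch=X$, then $V_B\subseteq S$. If not, then $\max\Ch$ is an initial segment of the thread of size at most $H$. It therefore contains no large cluster, and it contains $w$ or $w'$ only if $S$ does. So again $V_B\subseteq S$. As $\tau\in V_0\setminus S$, we get $B\subseteq F$, contrary to the choice of the system.

\medskip
Thus $\F$ is a seed, and Lemma~\ref{lm:seed} completes the proof.
\end{proof}

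We combine Theorems~\ref{th:unequal} and~\ref{th:equal} with the known results quoted in the introduction: $\sat(n,P)$ is bounded for a chain~\cite{gerbner}, and unbounded for an antichain with at least two elements~\cite{ferrara} and for $2C_2$~\cite{klmpp}.

\begin{corollary}
Let $P$ be a union of chains, other than $2C_\ell$ with $\ell\ge3$. Then $\sat(n,P)$ is unbounded if and only if $P$ is $2C_2$ or an antichain with at least two elements. In particular, $\sat(n,tC_2)$ is bounded if and only if $t\ne2$.
\end{corollary}

The construction of this section needs $k\ge1$ and so gives nothing for $t=2$. We have not been able to decide the remaining case.

\begin{problem}
Is $\sat(n,2C_\ell)$ unbounded for every $\ell\ge3$?
\end{problem}

\end{document}
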